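\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Long-time behaviour of stochastic Hamilton-Jacobi equations]{Long-time behaviour of nonconvex Hamilton-Jacobi equations with several inhomogeneous noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

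\begin{abstract}
We describe the behaviour for large times of the periodic solutions of $du=\sum_i H^i(x,Du)\circ dB^i$, where the Hamiltonians depend on the space variable and need not be convex. Under structure conditions for large gradients, every solution approaches a stationary solution, almost surely and uniformly, and converges in law modulo constants. This answers a question of Gassiat, Gess, Lions and Souganidis. We also classify the invariant measures, and we prove that their uniqueness is equivalent to the one force--one solution principle.
\end{abstract}

\maketitle

\section{Introduction and description of the results}

Let $\T^d=\R^d/\Z^d$, let $B=(B^1,\dots,B^m)$ be a two-sided standard Brownian motion and, given $u_0\in C(\T^d)$, let $u$ solve
\begin{equation}\label{eq}
\begin{cases}
du=\sum_{i=1}^m H^i(x,Du)\circ dB^i & \text{in } \T^d\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in } \T^d.
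\end{cases}
\end{equation}
This means that $u$ is the locally uniform limit of the viscosity solutions driven by the piecewise linear interpolations of $B$. Our main hypotheses are the following.
\medskip

\noindent{\bf (H1)} $H^i(x,p)=\hat H^i(x,p,1)$, where $\hat H^i$ is smooth on $\T^d\times(\R^{d+1}\setminus\{0\})$ and positively homogeneous of degree one in the last $d+1$ variables.
\medskip

\noindent{\bf (H2)} There are $\theta,C>0$ and $\varphi\in C^\infty(\T^d)$ such that $H^1(x,p)\ge\theta|p|-C$ and
\begin{equation}\label{strict}
\limsup_{|p|\to\infty}\ \max_{x}\,\big[H^1(x,p)-\langle p-D\varphi(x),D_pH^1(x,p)\rangle\big]<\lambda .
\end{equation}
Here $\lambda$ is the ergodic constant of $H^1$, that is, the only number for which $\partial_tu=H^1(x,Du)$ has a solution of the form $\chi(x)+\lambda t$, see \cite{LPV}.
\medskip

For a single noise we also allow superlinear growth, replacing both hypotheses by the next one.
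\medskip

\noindent{\bf (H$^*$)} $m=1$, the function $H^1$ is smooth and superlinear in $p$, and $D^2_pH^1$ is positive definite outside a compact subset of $\T^d\times\R^d$.
\medskip

Condition (H1) says that the graph of $u$ moves with a normal velocity which is a combination of white noises, with arbitrary smooth coefficients depending on $x$ and on the normal. Condition (H2) involves one Hamiltonian only. After a rotation of $B$, this may be any linear combination of the $H^i$. It holds with $\varphi=0$ whenever $\hat H^1$ is positive and even in its last variable, because then the bracket in \eqref{strict} tends to zero and $\lambda>0$. Thus we cover the equation
\begin{equation}\label{front}
du=\sqrt{1+|Du|^2}\ \sum_{i=1}^m a_i(x)\circ dB^i,\qquad a_1>0,
\end{equation}
and nonconvex anisotropic versions of it. An example for (H$^*$) is $(|p|^2-1)^2+V(x)$.

For deterministic equations, convergence to a stationary solution holds under strict convexity or related conditions \cite{BS,F,NR}, and may fail otherwise \cite{BS2}. With additive noise, a unique attracting stationary solution has been obtained under nondegeneracy assumptions in \cite{DS,EKMS,IK}. This property is known as the one force--one solution principle. Less is known when the noise multiplies a nonlinear function of the gradient, as in the theory of Lions and Souganidis \cite{LS1,So}. Hamiltonians independent of $x$ are studied in \cite{GGLS,LS2}. Gassiat, Gess, Lions and Souganidis \cite{GGLS} also proved convergence to a statistically stationary solution for one noise and a convex Hamiltonian depending on $x$. In \cite[Section 5]{GGLS} they list as open the case of several spatially inhomogeneous noises, the case of nonconvex Hamiltonians, and the properties of the stationary solutions. We address these points together.
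\medskip

{\bf (Q):} without convexity, and with several noises depending on $x$, does every solution of \eqref{eq} approach a stationary one? If so, what are the possible limits?
\medskip

Two examples show what can be expected. By the first, the stationary solutions need not be unique, nor determined by the noise. By the second, coercivity and convexity of $H^1$ do not ensure convergence.

\begin{example}\label{ex1}
Let $\Gamma\subset SO(d)$ be a compact connected group and let $M_2,\dots,M_m$ be a basis of its Lie algebra. Take $H^i=\eta(x)\langle M_ix,p\rangle$ for $i\ge2$, where $\eta$ is a cutoff equal to one for $|x|\le1/4$. Take $H^1=H^1(p)$ smooth, equal to $0$ for $|p|\le1$ and to $|p|-2$ for large $|p|$. Then (H1) and (H2) hold. If $u_0$ is $1$-Lipschitz and supported in $\{|x|\le1/4\}$, then $u(x,t)=u_0(g_tx)$, where $g_t$ is a Brownian motion on $\Gamma$. A stationary solution is given by $u_0(\gamma g_tx)$, with $\gamma$ Haar distributed and independent of $B$.
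\end{example}

\begin{example}\label{ex2}
Let $d=1$, and let $h$ be smooth and convex, with $h(q)=q$ for $q\ge0$ and $h'(q)=-1$ for $q\le-1$. Take $H^i=b_i(x)h(p+1)$, where $(b_1,b_2,b_3)=(1,\sin2\pi x,\cos2\pi x)$. Then (H1) and (H2) hold with $\varphi=0$, except that both sides of \eqref{strict} equal $1$. For $u_0=0$, the function $x+u(x,t)$ stays increasing and solves a linear transport equation. It defines a M\"obius transformation of the circle, which performs a Brownian motion on $PSL(2,\R)$. This motion is transient, while equicontinuous families of M\"obius transformations are relatively compact. So the laws of $u(\cdot,t)$ modulo constants are not even tight.
\end{example}

We answer (Q) under (H1) and (H2), and also under (H$^*$). Theorem \ref{main} provides stationary solutions $\psi^a$, indexed by a compact connected set $A$, such that almost surely every solution satisfies
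$$
\lim_{t\to\infty}\|u(\cdot,t)-\psi^a(\cdot,t)-k\|_\infty=0
$$
for a unique random pair $(a,k)\in A\times\R$. Moreover, $u(\cdot,t)$ converges in law modulo constants, and the ergodic invariant measures correspond to the orbits of a compact connected group acting on $A$. In Section 6 we prove that at least one $\psi^a$ is a function of the noise. We deduce that the one force--one solution principle holds exactly when the invariant measure is unique, and we give sufficient conditions for this. We obtain no rates, and we do not treat several superlinear Hamiltonians.

The main difficulty is compactness, since different Hamiltonians have in general no common conserved quantity which bounds the gradient. In Section 3 we estimate the distance between the graphs of two solutions. Here we use the Lions--Souganidis idea of testing with smooth solutions of the doubled equation, see \cite{FGLS,LS1,Se,So}. The estimate shows that a small drift added to $B^1$ pushes the graph by a definite distance, however steep the graph is. In Section 4 we average over this drift to obtain tightness. Section 5 then adapts the classical theory of random walks on compact semigroups \cite{HM}. The convergence of the deterministic equation is not needed for Theorem \ref{main}.

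\section{Preliminaries and notation}

We set $\cC=C(\T^d)$ and $\osc u=\max u-\min u$. The quotient $X=\cC/\R$ is a separable Banach space with norm $\osc$. The class of $u$ is written $[u]$, or simply $u$.

Given a piecewise linear path $\xi$ in $\R^m$, let $S^\xi_{s,t}:\cC\to\cC$ be the viscosity solution operator, from time $s$ to time $t$, of
$$
\partial_tu=\sum_iH^i(x,Du)\,\dot\xi^i .
$$
These operators preserve order and Lipschitz continuity, and they commute with the addition of constants, see \cite{CIL}. Hence they are nonexpansive on $\cC$ and on $X$. They are unchanged by increasing piecewise linear changes of time. Therefore the maps $S^\xi:=S^\xi_{0,1}$ form a semigroup. We put $\ell(t)=(t,0,\dots,0)$, so that $T_t:=S^{t\ell}$ is the semigroup of $\partial_tu=H^1(x,Du)$.

Adding a constant to $H^1$ only adds a multiple of $B^1(t)$ to the solutions. So, under (H2), we can assume that
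\begin{equation}\label{norm}
H^1(x,p)\ge\theta\sqrt{1+|p|^2},\qquad 0<\theta\le1 .
\end{equation}

For $r>0$ we define the dilation and the erosion of $u\in\cC$ by
$$
\cD_ru(x)=\max_{|y|\le r}\big(u(x+y)+\sqrt{r^2-|y|^2}\big),\qquad \cE_ru=-\cD_r(-u).
$$
Both converge to $u$, monotonically and uniformly, as $r\downarrow0$. For $z=(x,x_{d+1})\in\R^{d+1}$ we write $\hat u(z)=u(x)+x_{d+1}$. Then
\begin{equation}\label{gap}
\cD_ru\le v\iff u\le\cE_rv\iff \hat u(z)\le\hat v(z')\text{ whenever }|z-z'|\le r.
\end{equation}

We now recall some facts on rough paths. Fix $\alpha\in(1/3,1/2)$. For piecewise linear paths on $[0,1]$ starting at the origin, put $\xi_{s,t}=\xi(t)-\xi(s)$, $\xi^{(2)}_{s,t}=\int_s^t\xi_{s,r}\otimes d\xi(r)$, and
$$
\rho(\xi,\zeta)=\sup_{s<t}\frac{|\xi_{s,t}-\zeta_{s,t}|}{(t-s)^\alpha}+\sup_{s<t}\frac{|\xi^{(2)}_{s,t}-\zeta^{(2)}_{s,t}|}{(t-s)^{2\alpha}},\qquad \|\xi\|=\rho(\xi,0).
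$$
Let $\cR$ be the completion for $\rho$. The following properties can be found in \cite[Chapters 9, 11 and 13]{FV}; for the last one see also \cite[Section 8.9]{FH}.
\medskip

\noindent{\bf (R1)} The dyadic interpolations of $B$ converge almost surely in $\cR$. The limit, still denoted by $B$, has full support in $\cR$, and $\|B\|$ has finite moments of all orders.

\noindent{\bf (R2)} The map $(\xi,\sigma)\mapsto\xi+\sigma\ell$ extends continuously to $\cR\times\R$.

\noindent{\bf (R3)} Let $\phi^\xi_{s,t}$ be the flow of $\dot y=\sum_iV_i(y)\dot\xi^i$, where the $V_i$ are bounded with all their derivatives. For $\|\xi\|,\|\zeta\|\le R$ we have
$$
\|\phi^\xi_{s,t}-\mathrm{id}\|_{C^2}\le C_R(t-s)^\alpha,\qquad \|\phi^\xi_{s,t}-\phi^\zeta_{s,t}\|_{C^1}\le C_R\,\rho(\xi,\zeta).
$$

Finally, we will use several times a simple recurrence property.

\begin{lemma}\label{rec}
Let $(Y_n)$ be a Feller chain on a Polish space, with transition kernel $P$ and with tight laws. If $O$ is open and $P(y,O)>0$ for every $y$, then almost surely $Y_n\in O$ for some $n$.
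\end{lemma}

\begin{proof}
Given $\eta>0$, take a compact set $Q$ with $\Pb(Y_n\in Q)\ge1-\eta$ for all $n$. With probability at least $1-\eta$ the chain visits $Q$ infinitely often. The function $P(\cdot,O)$ is lower semicontinuous, so it has a positive minimum on $Q$. The conditional Borel--Cantelli lemma gives the result.
\end{proof}

\section{A separation estimate}

The next lemma states that two graphs driven by nearby paths stay apart for a time which does not depend on their initial distance. It also quantifies the effect of a drift.

\begin{lemma}\label{tube}
Assume {\rm (H1)}. For every $R$ there are $\tau,\eps\in(0,1]$ with the following property. Let $r\in(0,1]$, and let $\xi,\zeta$ be piecewise linear, with $\|\xi\|,\|\zeta\|\le R$ and $\rho(\xi,\zeta)\le\eps r$. Let $\delta\ge0$, and assume \eqref{norm} if $\delta>0$. If $\cD_ru\le v$, then
$$
\cD_{r/4+\theta\delta t/2}\,S^\xi_{s,s+t}u\le S^{\zeta+\delta\ell}_{s,s+t}v
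$$
whenever $[s,s+t]\subset[0,1]$, $t\le\tau$ and $\theta\delta t\le4r$.
\end{lemma}

\begin{proof}
To simplify the notation we take $s=0$. We regard $\hat H=(\hat H^1,\dots,\hat H^m)$ as a function of $(z,P)\in\R^{d+1}\times\R^{d+1}$. Let $(Z^\xi_t,P^\xi_t)$ be the flow of
$$
\dot Z=-D_P\hat H(Z,P)\cdot\dot\xi,\qquad \dot P=D_z\hat H(Z,P)\cdot\dot\xi .
$$
We only use trajectories with $|P(0)|=1$. We apply (R3) after cutting off the vector fields outside $\{1/2\le|P|\le2\}$. For small $\tau$, our trajectories stay in this set up to time $\tau$.

We first construct a test function. For $y,k\in\R^{d+1}$, with $1/8\le|k|\le5$, put $n=k/|k|$ and
$$
(Z,P)=(Z^\xi_t,P^\xi_t)(y+rk,n),\qquad (Z',P')=(Z^\zeta_t,P^\zeta_t)(y,n).
$$
Let $F_t(y,k)=(Z',(Z-Z')/r)$. We have
$$
\frac{Z-Z'}{r}-k=\int_0^1(D_zZ^\xi_t-I)(y+\sigma rk,n)\,k\,d\sigma+\frac{(Z^\xi_t-Z^\zeta_t)(y,n)}{r}.
$$
Hence (R3) gives $\|F_t-\mathrm{id}\|_{C^1}\le C(\tau^\alpha+\eps)$, with $C$ independent of $r$. Multiply $F_t-\mathrm{id}$ by a fixed cutoff in $k$, equal to one for $1/4\le|k|\le4$ and supported in $\{1/8<|k|<5\}$, and add back the identity. For small $\tau$ and $\eps$ we obtain a map $\tilde F_t$ with $\|\tilde F_t-\mathrm{id}\|_{C^1}\le1/4$, which is therefore a diffeomorphism of $\R^{2d+2}$. Define
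$$
\Theta(z,z',t)=|k|,\qquad\text{where }\ \tilde F_t(y,k)=(z',(z-z')/r).
$$
Then $\Theta$ differs from $|z-z'|/r$ by at most $1/4$, and equals it at $t=0$. It is invariant when $z$ and $z'$ are translated by the same element of $\Z^d\times\R$. On $\{1/4<\Theta<4\}$ it is the solution of
\begin{equation}\label{double}
\partial_t\Theta=\hat H(z,D_z\Theta)\cdot\dot\xi-\hat H(z',-D_{z'}\Theta)\cdot\dot\zeta
\end{equation}
given by the method of characteristics, since by homogeneity that solution is constant along characteristics. In particular $D_z\Theta=P/r$ and $D_{z'}\Theta=-P'/r$ there.

Now let $u(t)=S^\xi_{0,t}u$, $v(t)=S^{\zeta+\delta\ell}_{0,t}v$ and $W(z,z',t)=\hat u(z,t)-\hat v(z',t)$. By the usual doubling of the time variable, $W$ is a viscosity subsolution of \eqref{double} with $\zeta+\delta\ell$ in place of $\zeta$. This holds on every interval where both paths are linear, including its right endpoint.

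Put $\gamma=\theta\delta/(2r)$. Take a smooth nondecreasing function $g$ on $(-\infty,1)$ which vanishes on $(-\infty,1/2]$ and tends to $+\infty$ at $1$. For $\eta>0$, the function
$$
W-g(\Theta-\gamma t)-\eta t
$$
attains its maximum on the set $\{0\le t\le\tau,\ \gamma t\le2,\ \Theta-\gamma t<1\}$. Suppose that the maximum is positive. By \eqref{gap}, it is attained at a positive time. Since $W$ has derivative $-1$ in the last coordinate of $z'$, at the maximum point $g'>0$, so that $1/2<\Theta<3$, and the vector $g'P'/r$ has last coordinate $1$. The subsolution inequality, together with \eqref{double} and \eqref{norm}, gives
$$
\eta-\gamma g'\le-\delta\,\hat H^1(z',g'P'/r)\le-\delta\theta g'|P'|/r\le-\gamma g',
$$
a contradiction. Letting $\eta\to0$, we find $W\le0$ where $\Theta\le1/2+\gamma t$. This region contains $\{|z-z'|\le r/4+\theta\delta t/2\}$, and we conclude by \eqref{gap}.
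\end{proof}

\begin{proposition}\label{ext}
Under {\rm (H1)}, the map $(\xi,u)\mapsto S^\xi_{0,\cdot}u$ extends to a continuous map from $\cR\times\cC$ to $C([0,1];\cC)$, and
\begin{equation}\label{growth}
\|S^\xi_{0,t}0\|_\infty\le C(1+\|\xi\|)^{1/\alpha}.
\end{equation}
For every $R\ge1$ there is $\kappa\in(0,1)$ such that the following holds for $\|\xi\|,\|\zeta\|<R$, $r,\delta\in(0,1]$ and $u\in\cC$.\\
{\bf (i)} If $\rho(\xi,\zeta)<\kappa r$, then $S^\zeta_{0,t}\cE_ru\le S^\xi_{0,t}u\le S^\zeta_{0,t}\cD_ru$ for $t\in[0,1]$.\\
{\bf (ii)} If \eqref{norm} holds, then $\cD_{\kappa\delta}S^\xi u\le S^{\xi+\delta\ell}u$.
\end{proposition}

\begin{proof}
Suppose first that the paths are piecewise linear. Let $n=\lceil1/\tau\rceil$ and $\kappa\le4^{-n}\eps$. Applying Lemma \ref{tube} $n$ times, with $\delta=0$ and initially $v=\cD_ru$, we get the second inequality in (i). The first follows by exchanging $\xi$ and $\zeta$, since $\cD_r\cE_ru\le u$.

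For (ii), set $r_j=2^{-j}\theta\delta\tau/4$ and $s_j=1-\tau+2^{-j}\tau$. Let $u_j$ and $v_j$ be the values at time $s_j$ of the solutions starting from $u$ and driven by $\xi$ and by $\xi+\delta\ell$. Since $H^1\ge0$, we have $u_j\le v_j$. Given $\eta>0$, uniform continuity yields $\cD_{r_j}u_j\le v_j+\eta$ for large $j$. As $\theta\delta(s_{j-1}-s_j)=4r_j$, Lemma \ref{tube} carries this inequality from $j$ to $j-1$. Reaching $j=0$ and letting $\eta\to0$, we obtain (ii) if $\kappa\le\theta\tau/4$.

By (i), $\|S^\xi_{0,t}u-S^\zeta_{0,t}u\|_\infty\le\|\cD_ru-\cE_ru\|_\infty$ when $\rho(\xi,\zeta)<\kappa r$. Together with nonexpansiveness, this gives the continuous extension. Both (i) and (ii) pass to the limit, the latter by (R2).

Finally, take $R=r=1$ and $\zeta=0$ in (i). We get $\|S^\xi_{0,t}0\|_\infty\le1$ for $\|\xi\|<\kappa$. The restriction of any $\xi$ to an interval of length $h$, rescaled to $[0,1]$, has norm at most $h^\alpha\|\xi\|$. So \eqref{growth} follows by subdividing $[0,1]$.
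\end{proof}

The superlinear case is reduced to the previous one by a gradient bound.

\begin{proposition}\label{super}
Assume {\rm (H$^*$)}. Then {\rm (H2)} holds, the continuous extension of Proposition \ref{ext} exists, and $\{[S^\xi u]:\xi\in\cR\}$ is relatively compact in $X$ for each $u\in\cC$.
\end{proposition}

\begin{proof}
Write $H=H^1$, and let $D_p^2H>0$ for $|p|\ge R>0$. For a unit vector $\omega$, the function $h(s)=H(x,s\omega)$ is convex on $[R,\infty)$. Hence $h(s)-sh'(s)\le h(R)-Rh'(s)$, and the right side tends to $-\infty$ uniformly, by superlinearity. This proves (H2).

Let $M>\max_{|p|\le R}H$. The sets $\{p:H(x,p)\le M\}$ are convex, because $H(x,\cdot)$ cannot have a maximum larger than $M$ at an interior point of a segment. Therefore the set $\cC_M$ of Lipschitz functions with $H(x,Du)\le M$ a.e.\ is closed, and the mollifications of $u\in\cC_M$ satisfy the same inequality with $M+o(1)$. By comparison, $T_hu\le u+Mh$, and so $T_{t+h}u\le T_tu+Mh$. The equation then gives $T_tu\in\cC_M$. The same argument, with the inequalities reversed, applies to $\partial_tu=-H$.

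Thus $\cC_M$ is invariant under every $S^\xi$. On $\cC_M$ we may replace $H$ by a Hamiltonian with compact support in $p$, which satisfies (H1). Each $\cC_M$ is compact modulo constants, and their union is dense in $\cC$. The assertions now follow from Proposition \ref{ext} and nonexpansiveness.
\end{proof}

From now on we assume either (H1) and (H2), or (H$^*$). We let $\Phi_{s,t}=S^B_{s,t}$ be the solution operator of \eqref{eq}. Almost surely $\Phi_{s,t}\Phi_{r,s}=\Phi_{r,t}$ for all $r\le s\le t$. The map $\Phi_{s,t}$ depends only on the increments of $B$ in $[s,t]$, and its law depends only on $t-s$. So $[\Phi_{0,t}u]$ is a Feller process on $X$. Invariant measures always refer to this process, unless otherwise stated.

\section{A tightness result}

We begin with a regularizing property of the deterministic equation. The use of a supremum over later times, combined with a rescaling of the unknown, comes from Barles and Souganidis \cite{BS}.

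\begin{lemma}\label{det}
There are $L,C>0$ such that $T_tu$ is $L$-Lipschitz for all $u\in\cC$ and $t\ge C(1+\osc u)$. Consequently, there is $t_0$ such that $T_{t_0}u$ is $L$-Lipschitz for every $u\in\cC$.
\end{lemma}

\begin{proof}
By density we may take $u$ Lipschitz, and we may assume $\min u=0$. The function $w=T_tu-\varphi-\lambda t$ is a Lipschitz solution of $\partial_tw=H(x,Dw)$, where $H(x,p)=H^1(x,p+D\varphi)-\lambda$. Comparison with $\chi+\lambda t$ gives $|w|\le N:=\osc u+C$. By \eqref{strict}, there are $b,R>0$ with $\langle p,D_pH\rangle-H\ge b$ for $|p|\ge R$. Differentiating $H(x,\mu p)/\mu$ with respect to $\mu$, we find
\begin{equation}\label{scale}
H(x,\mu p)\ge\mu H(x,p)+b(\mu-1)\qquad\text{for }|p|\ge R,\ \mu\ge1 .
\end{equation}
Fix $M>\max_{|p|\le R}|H|$ and set
$$
U(x,t)=\max_{s\ge t}\,[w(x,s)-M(s-t)],\qquad V=U+f(U+bt).
$$
Here $f$ is smooth and nondecreasing, equal to $-2N$ on $(-\infty,N]$ and to $0$ on $[N+1,\infty)$. We have $w\le U\le N$ and $V\le U$, and $V\le w$ at $t=0$.

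We claim that $V$ is a subsolution where $V>w$. At such a point $U>w$, so the maximum defining $U$ is attained at some $s>t$. If $(p,q)$ belongs to the superdifferential of $U$ at $(x,t)$, it follows that $q=M$ and that $(p,M)$ belongs to the superdifferential of $w$ at $(x,s)$. Hence $q=M\le H(x,p)$, and in particular $|p|>R$. The elements of the superdifferential of $V$ have the form $(\mu p,\mu q+b(\mu-1))$, with $\mu=1+f'\ge1$. So the claim follows from \eqref{scale}.

Therefore $\max\{V,w\}$ is a subsolution, and comparison gives $V\le w$. For $bt\ge2N+1$ we have $V=U$, hence $U=w$. For these times $H(x,Dw)=\partial_tw\le M$ a.e., and coercivity gives the first assertion.

By \eqref{norm}, $T_tu(x)\ge\max_{|y|\le\theta t}u(x+y)$, while $T_tu\le\max u+t\max H^1(\cdot,0)$. So, at time $\sqrt d/\theta$, the oscillation is bounded independently of $u$. This gives the second assertion.
\end{proof}

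We denote by $K\subset X$ the compact set of classes of $L$-Lipschitz functions, and we put $T=T_{t_0}$.

If $B$ is close to $t_0\ell$, Proposition \ref{ext} places $\Phi_{0,1}u$ between $T\cE_ru$ and $T\cD_ru$. These two functions can be far apart, for instance when $u$ has a thin spike. In the next proof we remove this obstacle by using the randomness of the preceding time interval.

\begin{theorem}\label{tight}
For every $u\in\cC$, the laws of $[\Phi_{0,t}u]$, $t\ge0$, are tight in $X$.
\end{theorem}

\begin{proof}
Under (H$^*$) this follows from Proposition \ref{super}. So we assume (H1) and (H2).

{\em Step 1.} We claim that for every integer $n\ge1$ there is $p_n>0$ with the following property. For every $u\in\cC$, with probability at least $p_n$ there are $L$-Lipschitz functions $v^\pm$ such that
\begin{equation}\label{sand}
v^-\le\Phi_{0,2}u\le v^+,\qquad \int_{\T^d}(v^+-v^-)\,dx\le\frac{\osc u+C}{n},
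\end{equation}
where $C$ does not depend on $u$ or $n$.

On $[0,1]$ write $B=\beta+\sigma\ell$, where $\sigma=B^1(1)$. By (R1) and (R2), $\beta$ is a random element of $\cR$, independent of the Gaussian variable $\sigma$. Choose $R>\|t_0\ell\|+1$ such that the event
$$
\Omega_1=\{\|\beta+s\ell\|<R\ \text{ for all }s\in[0,1]\}
$$
has positive probability. Let $\kappa$ be given by Proposition \ref{ext}, and put $U_s=S^{\beta+s\ell}u$. On $\Omega_1$ we have
$$
\cD_{\kappa(s'-s)}U_s\le U_{s'}\quad(0\le s<s'\le1),\qquad U_1-U_0\le\osc u+C,
$$
the last inequality by \eqref{growth}. Hence there is a first index $j\in\{0,\dots,n-1\}$, depending only on $\beta$ and $u$, such that $v^-=TU_{j/n}$ and $v^+=TU_{(j+1)/n}$ satisfy the integral bound in \eqref{sand}.

Given $\beta$, the probability that $\sigma$ falls in the middle third of $[j/n,(j+1)/n]$ is at least $c/n$, with $c>0$ an absolute constant. In this case, with $r=\kappa/(3n)$,
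$$
U_{j/n}\le\cE_r\Phi_{0,1}u,\qquad \cD_r\Phi_{0,1}u\le U_{(j+1)/n}.
$$
Independently, and with positive probability by (R1), the path $B(1+\cdot)-B(1)$ is at distance less than $\kappa r$ from $t_0\ell$. Then Proposition \ref{ext}(i) gives $v^-\le\Phi_{0,2}u\le v^+$, and the claim is proved.

{\em Step 2.} Take $n=2$. With probability at least $p_2$ we have $\osc\Phi_{0,2}u\le\frac12\osc u+C$. In any case $\osc\Phi_{0,t}u\le\osc u+\osc\Phi_{0,t}0$. For $t\le2$ the last term has bounded expectation, by \eqref{growth} and (R1). Thus
$$
\E\osc\Phi_{0,2}u\le(1-p_2/2)\osc u+C .
$$
Writing $u(t)=\Phi_{0,t}u$, we deduce from the Markov property that $\sup_t\E\osc u(t)<\infty$.

A nonnegative $2L$-Lipschitz function with small integral is uniformly small. So Step 1, with $n$ large, also shows that for all $\eps,N>0$ there is $p>0$ such that
\begin{equation}\label{near}
\Pb\big(\dist(\Phi_{0,2}v,K)<\eps\big)\ge p\qquad\text{whenever }\osc v\le N .
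\end{equation}

{\em Step 3.} Fix $\eps,\eta>0$. For an integer $k$ and $t\ge4k$, let $t_j=t-4k+2j$, $0\le j\le2k$. By Markov's inequality there is $N$, independent of $k$ and $t$, such that with probability at least $1-\eta$ we have $\osc u(t_j)\le N$ for at least $k$ indices $j<2k$. By \eqref{near} and the strong Markov property, the probability that $\dist(u(t_{j+1}),K)\ge\eps$ for each of the first $k$ such indices is at most $(1-p)^k$. Choose $k$ so that $(1-p)^k\le\eta$.

Then, with probability at least $1-2\eta$, $u(t)$ lies within $\eps$ of the random compact set $\bigcup_j\Phi_{t_j,t}(K)$. The law of this set does not depend on $t$. By separability, with probability at least $1-\eta$ it lies within $\eps$ of a fixed finite set $Q$. Hence $\Pb(\dist(u(t),Q)>2\eps)\le3\eta$ for $t\ge4k$. Since $u(\cdot)$ is continuous, the same holds for $t\le4k$ after enlarging $Q$. As $X$ is complete and $\eps,\eta$ are arbitrary, the laws are tight.
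\end{proof}

\section{Convergence to stationary solutions}

We call {\em stationary solution} a random continuous function $\psi$ on $\T^d\times\R$, possibly defined on an extension of the probability space, with the following three properties. First, $\psi(t)=\Phi_{s,t}\psi(s)$ for all $s\le t$. Second, the increments of $B$ after time $s$ are independent of the pair formed by $[\psi(s)]$ and the earlier increments. Third, the joint law of $[\psi(s+\cdot)]$ and $B(s+\cdot)-B(s)$ does not depend on $s$.

Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm (H1)} and {\rm (H2)}, or {\rm (H$^*$)}. There exist a compact connected set $A\subset K$, a compact connected group $G$ of isometries of $A$, and stationary solutions $\psi^a$, $a\in A$, with the following properties.\\
{\bf (i)} Almost surely, $\osc(\psi^a(t)-\psi^b(t))=\osc(a-b)$ for all $a,b\in A$ and $t\in\R$.\\
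{\bf (ii)} Almost surely, for every $u_0\in\cC$ there is a unique pair $(a,k)\in A\times\R$ such that the solution of \eqref{eq} satisfies
$$
\lim_{t\to\infty}\|u(t)-\psi^a(t)-k\|_\infty=0 .
$$
{\bf (iii)} Let $\nu_a$ be the law of $[\psi^a(0)]$. For every $u_0$, the law of $[u(t)]$ converges weakly to $\E\,\nu_{a(u_0)}$, where $a(u_0)$ is the random index in {\rm (ii)}.\\
{\bf (iv)} The ergodic invariant measures are exactly the $\nu_a$, and $\nu_a=\nu_b$ if and only if $b\in Ga$.
\end{theorem}

\begin{proof}
{\em Step 1: the set $A$ and the group $G$.} We give the set of nonexpansive maps of $X$ the topology of pointwise convergence. This topology is metrizable, convergence is uniform on compact sets, and composition is continuous. Let $\cS$ be the closure of the semigroup $\{S^\xi\}$. It is a connected semigroup. By (R1) and Section 3, it is the support of the law of $\Phi_{0,1}$.

The set $J=\{f\in\cS:f(X)\subset K\}$ is compact, contains $T$, and satisfies $J\cS\subset J$. Every compact topological semigroup $J$ contains an idempotent $e$ such that $eJe$ is a group with identity $e$, see \cite[Chapter 1]{HM}. Since $efe=e(ef)e$, we have $e\cS e=eJe$. We set
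$$
A=e(X),\qquad G=\{f|_A:f\in e\cS e\}.
$$
The set $A$ is connected. It is compact, being the set of fixed points of $e$ in $K$. The group $G$ is compact and connected. Its elements are nonexpansive bijections of $A$ with nonexpansive inverses, hence isometries.

Let $\cL$ be the closure of $\{f|_A:f\in\cS\}$ in $C(A;X)$. Then $\cS\cL\subset\cL$, $\cL G\subset\cL$, and
\begin{equation}\label{key}
e\Psi\in G\qquad\text{for all }\Psi\in\cL .
\end{equation}
Since $e$ and $\Psi$ are nonexpansive, every $\Psi\in\cL$ is an isometric embedding.

{\em Step 2: the stationary solutions.} Consider the Feller process $\Phi_{0,t}\Psi$ on $\cL$. Its laws are tight, by Theorem \ref{tight} applied to finite nets of $\Psi(A)$. So it has an invariant probability measure $\nu$, by the Krylov--Bogolyubov theorem. We claim that
\begin{equation}\label{mix}
\Phi_{0,t}\Psi\to\nu\ \text{ in law, for every }\Psi\in\cL .
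\end{equation}
By \eqref{key}, for each $\Psi$ there is $f\in\cS$ such that $f\Psi$ is the inclusion $\iota$ of $A$ in $X$. Start two copies of the process from $\Psi$ and $\Psi'$, with independent noises. By Lemma \ref{rec}, there is a first integer time at which both are within $\eps$ of $\iota$. From that time on, drive them by the same noise. Their distance then stays below $2\eps$. Hence $\E F(\Phi_{0,t}\Psi)-\E F(\Phi_{0,t}\Psi')\to0$ for every bounded Lipschitz $F$. Integrating with respect to $\nu(d\Psi')$, we get \eqref{mix}.

In particular $\nu$ is the only invariant measure on $\cL$. So it is ergodic, and it is invariant under $\Psi\mapsto\Psi g$ for $g\in G$. Kolmogorov's extension theorem gives a process $(\Psi_t)_{t\in\R}$ with marginals $\nu$, such that $\Psi_t=\Phi_{s,t}\Psi_s$ and the increments of $B$ after any time $s$ are independent of the past of $(\Psi,B)$. These properties determine the joint law of $\Psi$ and of the increments of $B$, which is therefore stationary. Let $\psi^a$ be the solution on $\T^d\times\R$ with $[\psi^a(t)]=\Psi_ta$ and $\int\psi^a(x,0)\,dx=0$. It is a stationary solution, and (i) holds.

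{\em Step 3: proof of {\rm (ii)}.} Fix $u_0$. The quantity $\eps_t=\dist(u(t),\Psi_t(A))$ is nonincreasing. For every $(v,\Psi)\in X\times\cL$ we have $ev\in A=e\Psi(A)$, by \eqref{key}. Since $e$ is in the support of $\Phi_{0,1}$, Lemma \ref{rec} applies to the tight chain $(u(n),\Psi_n)$ and to the open set $\{\dist(v,\Psi(A))<\eps\}$. Thus $\eps_t\to0$ almost surely. By separability and nonexpansiveness, this holds simultaneously for all $u_0$.

Choose $a_s\in A$ with $\osc(u(s)-\Psi_sa_s)=\eps_s$. Then
\begin{equation}\label{shadow}
\osc(u(t)-\Psi_ta_s)\le\eps_s\qquad\text{for }t\ge s .
\end{equation}
Since $\Psi_t$ is isometric, $\osc(a_t-a_s)\le2\eps_s$. So $a_s$ converges to some $a$, and $\osc(u(t)-\psi^a(t))\to0$. The maximum of $u(t)-\psi^a(t)$ is nonincreasing and its minimum is nondecreasing. They therefore have a common limit $k$. Uniqueness follows from (i).

{\em Step 4: proof of {\rm (iii)} and {\rm (iv)}.} We can choose $a_s$ as a measurable function of $(u(s),\Psi_s)$. Let $F$ be bounded and Lipschitz on $X$. Conditioning on the past at time $s$ and using \eqref{mix}, we find $\E F(\Psi_ta_s)\to\E\,\nu_{a_s}(F)$ as $t\to\infty$. The function $a\mapsto\nu_a(F)$ is Lipschitz. Letting $s\to\infty$ and using \eqref{shadow}, we obtain (iii).

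Each $\nu_a$ is ergodic, because the process $\Psi_ta$ is a factor of $\Psi_t$. By (iii), every invariant measure is a mixture of the $\nu_a$, so there are no other ergodic measures. The invariance of $\nu$ under $G$ gives $\nu_{ga}=\nu_a$. Conversely, by \eqref{key} the image of $\nu_a$ under $e$ is carried by $Ga$. Hence $\nu_a=\nu_b$ implies $Ga=Gb$.
\end{proof}

Let us return to Example \ref{ex1}. Every element of $\cS$ acts on the data considered there as a rotation in $\Gamma$, and the idempotent $e$ must act as the identity. So these data belong to $A$, and $\Gamma$ is a quotient of $G$. Every compact connected Lie group occurs in this way. Example \ref{ex2} shows that the strict inequality in \eqref{strict} cannot be replaced by a weak one.

\section{The one force--one solution principle}

The group $G$ measures the randomness of the stationary solutions which does not come from $B$. Using the comparison principle, we now show that some stationary solution is free from it.

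\begin{theorem}\label{adapted}
In the setting of Theorem \ref{main}, $[\psi^a(t)]$ is a measurable function of the increments of $B$ before time $t$ if and only if $a$ is fixed by $G$. At least one point of $A$ is fixed by $G$.
\end{theorem}

\begin{proof}
For $g\in G$, the pairs $(\Psi g,B)$ and $(\Psi,B)$ have the same law. So, if $\Psi_ta$ is a function of $B$, then $\Psi_tga=\Psi_ta$ almost surely, and $ga=a$.

Conversely, let $a$ be fixed by $G$. Take two copies $\Psi,\Psi'$ which are conditionally independent given $B$. The conditional law of $\Psi_s$ depends only on the increments before $s$. Hence $(\Psi_t,\Psi'_t)$ is a stationary Markov process driven by $\Phi$. By \eqref{key}, $e\Psi_ta=a=e\Psi'_ta$. Lemma \ref{rec} then shows that the nonincreasing quantity $\osc(\Psi_ta-\Psi'_ta)$ tends to zero. Being stationary, it vanishes. So the conditional law of $\Psi_ta$ given $B$ is a Dirac mass, which depends only on the increments before $t$.

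It remains to find a fixed point. Every $f\in\cS$ is induced by a map $\tilde f:\cC\to\cC$ which preserves order and commutes with constants. Indeed, if $S^{\xi_n}\to f$ on $X$, the nonexpansive maps $S^{\xi_n}-\int S^{\xi_n}0\,dx$ have a pointwise convergent subsequence on $\cC$.

Let $\tilde A=\{u\in\cC:[u]\in A\}$. Each $g\in G$ thus has a lift $\tilde g:\tilde A\to\tilde A$. The lift does not increase the maximum of a difference, does not decrease its minimum, and preserves its oscillation. Hence
\begin{equation}\label{lift}
\max(\tilde gu-\tilde gv)=\max(u-v)\qquad\text{for }u,v\in\tilde A .
\end{equation}
In particular $\tilde g$ is unique up to an additive constant. Let $\mu$ be a $G$-invariant probability measure on $A$. We fix the constant by requiring
$$
\int_A\int_{\T^d}(\tilde gu-u)\,dx\,d\mu([u])=0 .
$$
This condition is preserved by composition. So $G$ acts on $\tilde A$ by order-preserving bijections. By \eqref{lift}, the function $(u,x)\mapsto\tilde gu(x)-u(x)$ has oscillation at most $2\diam A$. Since it has zero mean, the orbits are bounded.

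Choose the lift $\tilde e$ so that it is the identity on $\tilde A$. Let $w$ be the pointwise supremum of one orbit, which is an $L$-Lipschitz function. Then $\tilde ew\in\tilde A$ is an upper bound of the orbit. Any other upper bound $v\in\tilde A$ satisfies $v=\tilde ev\ge\tilde ew$. So $\tilde ew$ is the least upper bound of the orbit in $\tilde A$, and it is fixed by $G$.
\end{proof}

When $A$ is a point, Theorems \ref{main} and \ref{adapted} give the one force--one solution principle. That is, there is a stationary solution which, modulo constants, is a function of the past of the noise and attracts all solutions almost surely. We can characterize this case.

\begin{theorem}\label{sync}
In the setting of Theorem \ref{main}, each of the following conditions implies the other two.\\
{\bf (i)} The set $A$ is a point.\\
{\bf (ii)} There is only one invariant measure.\\
{\bf (iii)} $\inf_\xi\osc(S^\xi u-S^\xi v)=0$ for all $u,v\in\cC$, the infimum being over piecewise linear paths.\\
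If they fail, there are uncountably many ergodic invariant measures. They hold if some linear combination of the $H^i$ is a function $V(x)$ with a unique maximum point.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, (i) implies (ii). Suppose that $A$ is not a point, and let $a_*$ be fixed by $G$. Since $A$ is connected, the $G$-invariant function $a\mapsto\osc(a-a_*)$ takes uncountably many values. So there are uncountably many orbits, and as many ergodic measures.

If (i) holds, then $e$ is a constant map which is a limit of maps $S^\xi$, and (iii) follows. Conversely, (iii) implies (i) because every $S^\xi$ is isometric on $A$.

For the last assertion, let $x_0$ be the maximum point and put $V_0=V-V(x_0)$. On $X$, the map $u\mapsto T(u+kV_0)$ has the form $S^\xi$. The functions $T(kV_0)$ are $L$-Lipschitz and nonincreasing in $k$. They are nonnegative, by the last part of the proof of Lemma \ref{det}. So they converge uniformly to a function $w$ as $k\to\infty$. Given $u$ and $\eps>0$, there is $k_0$ with $|u-u(x_0)|\le\eps-k_0V_0$. Then
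$$
T((k+k_0)V_0)-\eps\le T(u+kV_0)-u(x_0)\le T((k-k_0)V_0)+\eps .
$$
Hence $[T(u+kV_0)]\to[w]$ for every $u$, which gives (iii).
\end{proof}

The last criterion needs no convexity, and puts no condition beyond (H1) and (H2) on the other noises. We end with an application in which there is no additive noise.

\begin{example}
Consider \eqref{front}, with smooth coefficients, and suppose that the map $x\mapsto(a_1(x),\dots,a_m(x))$ is injective. The convex function $c\mapsto\max_x\sum_ic_ia_i(x)$ is differentiable almost everywhere. So there is a positive combination $\bar a=\sum_ic_ia_i$ with a unique maximum point. By \cite{NR}, the solutions of $\partial_tu=\bar a(x)\sqrt{1+|Du|^2}-\max\bar a$ converge uniformly to time-independent solutions, which are determined by their value at that point. Thus condition (iii) of Theorem \ref{sync} holds, and \eqref{front} satisfies the one force--one solution principle.
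\end{example}

\end{document}
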